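\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,braket}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\def\rrangle{\rangle\!\rangle}
\def\llangle{\langle\!\langle}
\def\p{{\boldsymbol p}}
\def\q{{\boldsymbol q}}
\def\x{{\boldsymbol x}}
\def\y{{\boldsymbol y}}
\def\z{{\boldsymbol z}}
\def\bu{{\boldsymbol u}}
\def\Ot{\widetilde O}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Quantum simulating jet evolution in a dense medium\\ without sampling the medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum computers may give access to the real time dynamics of QCD jets in the quark gluon plasma. Existing circuits draw configurations of the medium on a classical machine and load them into the quantum one, at a cost that grows with the number of lattice sites and of medium layers. We construct a circuit that produces the medium averaged jet state directly. It covers several partons, gluon radiation and inhomogeneous media at finite $N_c$. Its size is nearly linear in the opacity and polylogarithmic in the transverse area and the inverse error. We then prove that estimating the jet quenching parameter $\hat q$ of a single quark in an inhomogeneous medium is BQP-complete. In the worst case, any method that reads the density profile classically must do so at a number of points almost proportional to the transverse area, exponentially more often than our circuit.
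\end{abstract}

\section{Introduction}

Jets produced in heavy ion collisions cross the quark gluon plasma before they are detected. On the way their partons exchange momentum and color with the plasma and radiate, so the final jet carries information on the matter it traversed~\cite{review}. Computing these modifications becomes difficult when several partons interfere or when the medium has transverse structure.

Quantum simulation has been proposed as a way forward. Following Ref.~\cite{strategy}, Refs.~\cite{source,broadening} built a circuit for one quark in a stochastic U(1) or SU(2) field, and extracted $\hat q$ in homogeneous and anisotropic media. The light-front Hamiltonian with radiation was treated in Refs.~\cite{yao,gluon}, and with up to three partons in Ref.~\cite{qian}. Ref.~\cite{wu} replaced the product formula by a Taylor series for a static field, and Ref.~\cite{dijet} recently simulated dipole formation and color decoherence. In all these works the field is a classical input. On an $N\times N$ lattice with $N_\eta$ layers, one configuration consists of order $N^2N_\eta$ random numbers, which must be generated and compiled into gates. The cost is thus exponential in the number of qubits needed to store a parton, and the errors from finite $N$ and $N_\eta$ seen in Ref.~\cite{source} are expensive to remove. Pseudorandom potentials avoid the loading step for static disorder~\cite{disorder}, but do not by themselves remove the layers. To our knowledge, no quantum advantage has been proved for a jet quenching observable.

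In this work we address both points. We first give a circuit for the averaged evolution, in which no field configuration is ever generated. It combines the open system description of jets~\cite{open,transport} with methods for simulating Lindblad equations~\cite{cleve,liwang,interaction}. Those methods, including the recent query optimal ones~\cite{optimal}, take circuits for the jump operators as given. Here there is one jump operator for each point of the medium and each color, and we implement all of them together at polylogarithmic cost. We then show that a suitably shaped medium makes a single quark carry out an arbitrary quantum computation, whose answer can be read from $\hat q$. All results are analytical.

\section{Medium averaged jet evolution and the cost of simulating it}
\label{sec:setup}

We write $t=x^+\in[0,L]$ and take the transverse plane to be a continuous periodic square of side $\ell$. The gauge group is SU($N_c$) with $N_c$ fixed. In the Fock space truncated to at most $n$ partons, the Hamiltonian is
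\begin{align}\label{eq:H}
H(t)=K+V+g\sum_j A^-_a(t,\x_j)\,T^a_j\,,\qquad K=\sum_j\frac{\p_j^2}{2p_j^+}\,,
\end{align}
where $j$ runs over the partons present and $V$ contains their mutual interactions. The problem of Ref.~\cite{source} has $n=1$ and $V=0$.

The field follows the McLerran-Venugopalan model~\cite{MV}, with a constant screening mass $m_g$ and a cutoff $\Lambda$ on the momentum transfer:
\begin{gather}
A^-_a(t,\x)=\int d^2\y\,G(\x-\y)\rho_a(t,\y)\,,\qquad
G(\x)=\frac1{\ell^2}\sum_{|q_1|,|q_2|\le\Lambda}\frac{e^{i\q\cdot\x}}{\q^2+m_g^2}\,,\label{eq:G}\\
\llangle\rho_a(t,\y)\rho_b(t',\y')\rrangle=g^2\mu^2(t,\y)\,\delta_{ab}\,\delta^2(\y-\y')\,\delta(t-t')\,.
\end{gather}
In a layer of thickness $\tau=L/N_\eta$ the field is of order $\tau^{-1/2}$. Expanding the evolution over one layer to second order in the field, averaging, and letting $N_\eta\to\infty$ gives the usual equation for the averaged density matrix,
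\begin{gather}
\partial_t\sigma=-i[K+V,\sigma]+\sum_a\int d^2\y\,\Big(J_{\y a}\,\sigma J_{\y a}-\tfrac12\{J_{\y a}^2,\sigma\}\Big)\,,\label{eq:master}\\
J_{\y a}=g^2\mu(t,\y)\sum_jG(\x_j-\y)\,T_j^a\,.\nonumber
\end{gather}
We simulate this equation, so there is no error from finite $N_\eta$.

The medium is specified as $S$ consecutive slabs in $t$. Within a slab $\mu$ does not depend on $t$ and is bounded by a given constant $\bar\mu$, which may differ between slabs. A static medium has $S=1$. In units of $m_g$, all input parameters have at most $b$ binary digits on either side of the point. The ratio $\mu/\bar\mu$ is a $b$-bit number, constant on the squares of a $2^b\times2^b$ grid. It is evaluated by a reversible circuit, and we refer to one use of that circuit as a \emph{profile call}. With $\|G\|^2=\int d^2\x\,G^2$, we define
\begin{align}\label{eq:chi}
\chi=C_Fg^4\|G\|^2\int_0^L dt\,\bar\mu^2\,,\qquad
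\hat q_0=\frac{C_Fg^4\|\nabla G\|^2}{L}\int_0^L dt\,\bar\mu^2\,.
\end{align}
These are the opacity and the jet quenching parameter of the homogeneous medium $\mu=\bar\mu$. For large $\ell$ and $\Lambda$ one has $\chi=Q_s^2/(2m_g^2)$, with $Q_s$ the saturation scale of Ref.~\cite{source}.

For the interaction we use discrete values of $p^+$. We take $V$ to be a Hermitian sum of a fixed number of normal ordered, momentum conserving vertices $v$. Each has $\nu_{\rm in}\ge1$ incoming and $\nu_{\rm out}\ge1$ outgoing legs, with $\nu=\nu_{\rm in}+\nu_{\rm out}\le4$, and the transverse momentum components of the legs are cut off at $\Lambda_V$. Let $D$ be the number of modes $(p^+,\p)$ below this cutoff. We assume that the coefficients of $v$ are computable in polynomial time and bounded by $c_vD^{1-\nu/2}$, and we set
\begin{align}
\lambda=\sum_vc_v\,n^{\nu/2}\,.
\end{align}
The light-front QCD vertices used in Ref.~\cite{qian}, including the instantaneous ones, have this form. Their coefficients scale as $\ell^{2-\nu}$ because of the normalization of plane waves, while $D\propto\ell^2$. Hence $\lambda$ does not grow with $\ell$. It does grow polynomially with $\Lambda_V$ and with the longitudinal resolution.

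We can now state the results. The symbol $\Ot$ hides factors polynomial in $b$ and $\log(nS/\epsilon)$. Box sizes, energies and cutoffs $\Lambda$ that are exponential in $b$ are allowed.

\medskip\noindent\textbf{Result 1.} \emph{Given an initial state with momentum components below $2^bm_g$, an explicit circuit on $\Ot(n)$ qubits produces $\sigma(L)$ within trace distance $\epsilon$. It uses}
\begin{align}\label{eq:cost}
\Ot\big(n\,(S+n^2\chi+\lambda L)\big)\ \text{\emph{gates}}\quad\text{\emph{and}}\quad\Ot\big(S+n^2\chi+\lambda L\big)\ \text{\emph{profile calls.}}
\end{align}

\noindent The other two results concern a single quark with $V=0$ that starts at $\p=0$, for which $\hat q=\tr[\p^2\sigma(L)]/L$.

\medskip\noindent\textbf{Result 2.} \emph{The ratio $\hat q/\hat q_0$ lies in $[0,1]$. It can be estimated within $\epsilon$, with probability at least $2/3$, using $\Ot\big((S+\chi)/\epsilon^2\big)$ gates and profile calls.}

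\medskip\noindent\textbf{Result 3.} \emph{Fix $g,m_g,\Lambda>0$. Consider the task of deciding whether $\hat q\ge\frac35\hat q_0$ or $\hat q\le\frac25\hat q_0$, promised that one of the two holds.}
\begin{enumerate}
\item[(i)] \emph{If the profile circuit is part of the input and $\chi$ is at most polynomial in the input length, the task is BQP-complete.}
\item[(ii)] \emph{For every $\delta>0$ there is a family of media, with $S$, $b$ and $\chi$ polynomial in $\log\ell$, on which any bounded error algorithm that learns the profile only by evaluating it at classical points needs $\Omega\big((m_g\ell)^{2-\delta}\big)$ evaluations.}
\end{enumerate}

Here BQP is the class of promise problems that a quantum computer solves in polynomial time. By (i), an efficient classical algorithm for $\hat q$ would solve all of them. Part (ii) needs no complexity assumption, and it also applies to hybrid schemes that generate the field classically. On the same media, Result 2 needs only polylogarithmically many profile calls, made in superposition.

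\section{Quantum circuit and error bounds}
\label{sec:circuit}

We say that a circuit \emph{encodes} an operator $O$ with \emph{weight} $\alpha$ if, starting with all ancillas in $\ket0$ and projecting a set of \emph{flag} ancillas on $\ket0$ at the end, it acts as $O/\alpha$. Weights multiply for products of operators and add for sums~\cite{taylor}. The arithmetic operations and rotations below cost a power of the logarithm of their inverse error, which we absorb in $\Ot$.

\subsection{Encoding}

We use an $N\times N$ lattice of spacing $a_\perp=\ell/N$, where $N\ge2^b$ is a power of two fixed in Sec.~\ref{sec:lattice}. As in Refs.~\cite{registers}, each parton occupies a slot that holds its species, $p^+$, helicity, color and $\p$. Fermions and gluons are kept in two lists with their lengths. Physical states are antisymmetric in the first list and symmetric in the second.

The projector $\Pi$ on physical states has an encoding of weight one with $\Ot(n)$ gates. One flags invalid slot contents and averages over permutations by sorting, as in Ref.~\cite{sorting}. Each occupied slot receives a key in uniform superposition. A sorting network is run on the keys, and its swaps are repeated on the slots, with a sign for each fermion swap. The sort of the keys is then undone, and they are projected back on the uniform state. Ties are exponentially unlikely in the key length.

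We place every encoding below between two copies of $\Pi$, so that the encoded operators vanish on unphysical states. The free evolution $e^{-iKt}$ is a computable phase in the momentum basis. It costs $\Ot(n)$ gates for any $t$, also when $t$ is stored in a register.

\subsection{Coupling to the medium}
\label{sec:medium}

We collect the jump operators into a single map, whose output includes a \emph{label} register,
\begin{align}\label{eq:B}
B=a_\perp\sum_{\y,a}\ket{\y,a}\otimes J_{\y a}\,.
\end{align}
On the lattice, the last term of Eq.~\eqref{eq:master} is $\tr_{\rm label}(B\sigma B^\dagger)-\frac12\{B^\dagger B,\sigma\}$. The idea is to prepare the position of the source \emph{relative to the parton}, since that state does not depend on where the parton is.

Following Ref.~\cite{shells}, divide the momenta in Eq.~\eqref{eq:G} into the origin and $O(\log N)$ square shells, with $\max(|q_1|,|q_2|)$ doubling from one shell to the next. Within a shell $1/(\q^2+m_g^2)$ varies by at most a factor of 8. Each shell is a union of four rectangles, so $\Ot(1)$ gates prepare the state whose amplitude on each shell is proportional to the maximum of this function there. We rotate a flag by the ratio of the function to that maximum and apply a Fourier transform. The unflagged component is
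\begin{align}\label{eq:Gstate}
\frac{a_\perp}{Z}\sum_\z G(\z)\ket\z\,,\qquad \|G\|\le Z\le8\|G\|\,,
\end{align}
where $Z^2$ is a known sum over the shells. The circuit for $B$ is then as follows.
\begin{enumerate}
\item \textbf{Parton}: Prepare a uniform superposition of $j=1,\dots,n$, and raise a flag if $j$ exceeds the parton number. Swap parton $j$ into a work slot and transform it to position space.
\item \textbf{Source}: Prepare the state~\eqref{eq:Gstate} in the label register and map $\z$ to $\y=\x_j-\z$.
\item \textbf{Density}: With two profile calls, rotate a flag so that its $\ket0$ amplitude is $\mu(t,\y)/\bar\mu$.
\item \textbf{Color}: Apply $\sum_a\ket a\otimes T^a/\sqrt{N_c}$. This is a matrix of fixed size and norm at most one, since $T^aT^a\le N_c$ for quarks and gluons.
\item \textbf{Return}: Undo the transform, the swap and the preparation of $j$, and treat $j$ as a flag.
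\end{enumerate}
The product of the amplitudes is $B/\sqrt\beta$, with
\begin{align}\label{eq:beta}
\beta=n^2N_c\,g^4\bar\mu^2Z^2\,,\qquad\int_0^Ldt\,\beta=O(n^2\chi)\,.
\end{align}
The circuit has $\Ot(n)$ gates, and its weight contains no factor of the transverse area.

\subsection{Radiation}

On a sector of fixed parton content, a vertex equals $F\,\Pi(v\otimes1)\Pi$. Here $v$ is the coefficient, viewed as a map from $\nu_{\rm in}$ slots at the heads of the lists to $\nu_{\rm out}$ new ones. The factor $F\le n^{\nu/2}$ contains the square root of a list length for each leg.

To encode $v$, prepare $\nu_{\rm out}-1$ outgoing momenta and all outgoing discrete labels in uniform superposition, and compute the last momentum from the conservation law. Rotate a flag by the coefficient divided by $c_vD^{1-\nu/2}$. Then erase one incoming momentum using the conservation law, and project the other incoming momenta and the incoming labels on the uniform state. Up to a constant from the discrete labels, the weight is
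\begin{align}
c_vD^{1-\nu/2}\,D^{(\nu_{\rm out}-1)/2}\,D^{(\nu_{\rm in}-1)/2}=c_v\,.
\end{align}
One more rotation supplies $F/n^{\nu/2}$ and rejects outputs with more than $n$ partons. Shifting the lists takes $O(n)$ swaps. Summing over vertices, we encode $V$ with $\Ot(n)$ gates and a weight $\lambda'=O(\lambda)$.

\subsection{Time evolution}

We use a version of the channel constructions of Refs.~\cite{cleve,liwang} in the interaction picture~\cite{interaction}, and derive it for completeness. The operator $Q=-iV-\frac12B^\dagger B$ has an encoding of weight $\alpha=\lambda'+\beta/2$. Let $Q(t)=e^{iKt}Qe^{-iKt}$, define $B(t)$ likewise, and let $U_Q$ be the time ordered exponential of $Q(t)$. On a segment $[0,\Delta]$ inside one slab, the interaction picture solution of the master equation is
\begin{gather}
\sigma_I(\Delta)=\sum_{k\ge0}\int_{t_1<\dots<t_k}d^kt\ \tr_{\rm labels}\big(M_k\,\sigma(0)M_k^\dagger\big)\,,\label{eq:jumps}\\
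M_k=U_Q(\Delta,t_k)B(t_k)\cdots U_Q(t_2,t_1)B(t_1)U_Q(t_1,0)\,.\nonumber
\end{gather}

Let $\omega$ and $\omega'$ be independent Poisson processes on $[0,\Delta]$ with rates $\beta$ and $\alpha$. Let $\mathcal O(\omega,\omega')$ be the time ordered product of $B(t)/\sqrt\beta$ for $t\in\omega$ and of $Q(t)/\alpha$ for $t\in\omega'$. It is encoded with weight one by running the corresponding circuits in order, with fresh ancillas. A list of $k'$ ordered times in $\omega'$ has probability density $e^{-\alpha\Delta}\alpha^{k'}$. The average over $\omega'$ therefore sums the Dyson series of $U_Q$:
\begin{align}
\mathbb E_{\omega'}\,\mathcal O(\omega,\omega')=e^{-\alpha\Delta}\,\beta^{-k/2}M_k\,,\qquad\omega=\{t_1,\dots,t_k\}\,.
\end{align}

We generate both lists with a reversible classical sampler, from two seed registers in uniform superposition. The seed of $\omega'$ is projected back on the uniform state, which performs this average. The seed of $\omega$ is kept as an output. Since $\omega$ has density $e^{-\beta\Delta}\beta^k$, the encoded operator $Y$ satisfies
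\begin{align}\label{eq:Y}
\tr_{\rm seed,\,labels}\big(Y\sigma(0)Y^\dagger\big)=e^{-(2\alpha+\beta)\Delta}\,\sigma_I(\Delta)\,.
\end{align}
The master equation preserves the trace, so $Y^\dagger Y=e^{-(2\alpha+\beta)\Delta}$. We choose $(2\alpha+\beta)\Delta\le\ln4$ and rotate one more flag to make $Y^\dagger Y=1/4$.

Let $U$ be this circuit, $P$ the projector on all ancillas being zero, and $P'$ the projector on the flags being zero. Oblivious amplitude amplification~\cite{taylor,cleve} gives
\begin{align}\label{eq:OAA}
-P'\,U(2P-1)U^\dagger(2P'-1)U\,P=3Y-4YY^\dagger Y=2Y\,.
\end{align}
As $2Y$ is an isometry, the flags end in $\ket0$ with certainty. Discarding the ancillas and applying $e^{-iK\Delta}$ completes the segment.

To make the circuit finite, regard the seeds as real numbers of which the sampler reads only the leading bits, and keep at most $O(\log(1/\delta))$ points of each process. Both processes have mean at most $\ln4$. With polylogarithmically many bits, the number and the order of the points are therefore unchanged except with probability $\delta^2$. Every factor of $\mathcal O$ has norm at most one, and it changes by at most $2\|K\|\,|t-t'|$ when $t$ is rounded to $t'$. Since $\log\|K\|=\Ot(1)$, the resulting product $\mathcal O'$ obeys $\mathbb E\|\mathcal O-\mathcal O'\|^2=O(\delta^2)$ at polylogarithmic cost. Hence $Y$ and the block in Eq.~\eqref{eq:OAA} change by $O(\delta)$, and the output changes by $O(\sqrt\delta)$ in trace distance.

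By Eq.~\eqref{eq:beta} there are $O(S+n^2\chi+\lambda L)$ segments. Their errors add, so $\log(1/\delta)=\Ot(1)$ suffices, and each segment uses $\Ot(1)$ encodings. This gives Eq.~\eqref{eq:cost} for the lattice problem.

\subsection{Removing the lattice}
\label{sec:lattice}

Two steps lead from Eq.~\eqref{eq:master} to the lattice problem. First, in $G(\x_j-\y)$ we move $\y$ to the corner of its plaquette. For $\Lambda a_\perp<\pi$, lattice sums integrate the square of any function with the Fourier support of $G$ exactly. Thus, for any $\x$ and any offset $\bu\in[0,a_\perp]^2$,
\begin{align}\label{eq:quad}
a_\perp^2\sum_\y\big|G(\x-\y-\bu)-G(\x-\y)\big|^2=\|G(\cdot-\bu)-G\|^2\le(2\Lambda a_\perp)^2\|G\|^2\,.
\end{align}
Averaging over $\bu$ shows that the continuum version of $B$ changes by at most $2\Lambda a_\perp\sqrt\beta$. Both versions have norm at most $\sqrt\beta$, so the generator changes by at most $8\Lambda a_\perp\beta$ in the induced trace norm. Both evolutions are contractions, and $\sigma(L)$ changes by $O(\Lambda a_\perp n^2\chi)$.

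Second, we identify momenta modulo $2\pi/a_\perp$. Expand both evolutions in the part of the generator that does not contain $K$. Its norm integrates to at most $X=2\int dt\,(\lambda'+\beta)$. Each order shifts a momentum component by at most $2\Lambda$, or creates one below $\Lambda_V$. The two series therefore agree through order $k_0$ if
\begin{align}
\pi/a_\perp>\max(2^bm_g,\Lambda_V)+2(k_0+1)\Lambda\,.
\end{align}
Each remainder is at most $\sum_{k>k_0}X^k/k!$, which is below $2^{-k_0}$ for $k_0\ge2eX$. Both errors are thus a small fraction of $\epsilon$ with $\log N=\Ot(1)$. This proves Result 1.

\subsection{Measurement}

The momentum distribution has a Coulomb tail, so measuring $\p^2$ directly gives a variance that grows as a power of $\Lambda$. We measure the position instead. For one quark $\p^2$ commutes with $K$ and with color, and $[f(\x),[f(\x),\p^2]]=-2|\nabla f|^2$. The series above shows that all momentum moments are finite. Eq.~\eqref{eq:master} then gives
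\begin{align}\label{eq:local}
\frac{d}{dt}\langle\p^2\rangle=C_Fg^4\int d^2\y\,\mu^2(t,\y)\,\big\langle|\nabla G(\x-\y)|^2\big\rangle\,.
\end{align}
This is the familiar statement that broadening probes the density near the quark, see e.g.\ Refs.~\cite{transport,boundaries}. In terms of the probability density $\kappa_1=|\nabla G|^2/\|\nabla G\|^2$, it reads
\begin{align}\label{eq:ratio}
\frac{\hat q}{\hat q_0}=\frac{\int dt\,\bar\mu^2\,\langle E_t\rangle}{\int dt\,\bar\mu^2}\,,\qquad
E_t(\x)=\int d^2\z\,\kappa_1(\z)\,\frac{\mu^2(t,\x-\z)}{\bar\mu^2}\in[0,1]\,.
\end{align}

In each shot we draw $t$ with weight $\bar\mu^2$, evolve up to $t$, and measure $\x$. We draw $\z$ from $\kappa_1$ by preparing the analogue of Eq.~\eqref{eq:Gstate} for $\nabla G$ and measuring it. This preparation succeeds with constant probability, since $|\q|/(\q^2+m_g^2)$ also varies by a bounded factor on each shell. We record $\mu^2(t,\x-\z)/\bar\mu^2$.

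The record lies in $[0,1]$. Its mean equals Eq.~\eqref{eq:ratio} up to the error of the evolution and a lattice error $O(\Lambda a_\perp)$, obtained from Eq.~\eqref{eq:quad} with $\nabla G$ in place of $G$. Hence $O(1/\epsilon^2)$ shots suffice. This proves Result 2, and it places the task of Result 3 in BQP.

\section{Jet broadening as a quantum computation}
\label{sec:hard}

In a homogeneous medium Eq.~\eqref{eq:ratio} gives $\hat q=\hat q_0$, and there is nothing to compute. We now show that an inhomogeneous medium can run any quantum circuit.

Free propagation combined with phase masks is known to generate quantum gates through the Talbot effect~\cite{talbot}. Such masks are not available here, and neither are the deterministic sources used to prove BQP-completeness for scalar field theory~\cite{jordan}. Our field has zero mean, and only its variance can be chosen. We obtain the phases from the Zeno effect, by which a dense region acts as a reflecting wall~\cite{zeno}. That strong noise can make other systems universal was shown in Refs.~\cite{noise}.

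Set $m_g=p^+=1$ and divide the box into $M^2$ square cells of side $d$, with $M=2^w$. We use the variables $\bu=\x/d$ and $s=t/(2d^2)$, in which the kinetic operator is $-\nabla_\bu^2$. The cell index $j=(j_1,j_2)$ provides $2w$ qubits. A qubit state $\sum_j\xi_j\ket j$ is represented by the wave function
\begin{align}\label{eq:code}
\Psi(\bu)=\xi_j\,\phi(v_1)\phi(v_2)\quad\text{in cell }j\,,\qquad\phi(v)=\sqrt2\cos\pi v\,,
\end{align}
where $v_1,v_2\in[-\frac12,\frac12]$ are measured from the center of the cell. Constants in this section may depend on $g$, $\Lambda$ and $N_c$, but not on $M$.

\subsection{The medium as an absorber}

For one quark, $\sum_a\int d^2\y\,J_{\y a}^2$ is proportional to the identity in color. The $k=0$ term of Eq.~\eqref{eq:jumps} is therefore $\ket\psi\!\bra\psi$, where in the Schr\"odinger picture
\begin{align}\label{eq:absorb}
i\partial_s\psi=(-\nabla_\bu^2-iW)\psi\,,\qquad W=d^2C_Fg^4\|G\|^2\;\kappa_0*\mu^2\,,\qquad\kappa_0=\frac{G^2}{\|G\|^2}\,.
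\end{align}
This evolution is a contraction. The remaining terms are positive and have total trace $1-\|\psi\|^2$. Consequently, for any normalized $\Psi$,
\begin{align}\label{eq:nojump}
\big\|\sigma-\ket\Psi\!\bra\Psi\big\|_1\le4\,\|\psi-\Psi\|\,.
\end{align}
It is thus enough to carry out the computation with Eq.~\eqref{eq:absorb}.

We need to know that $\kappa_0$ and $\kappa_1$ are narrow compared to a cell. Let $f$ be $G$ or a component of $\nabla G$. At fixed $q_2$, its Fourier coefficients $\tilde f(\q)$ have total variation $O(1)$ in $q_1$. Summation by parts gives
\begin{align}
\Big|\sum_{q_1}\tilde f(\q)\,e^{iq_1z_1}\Big|\le\frac{O(1)}{|1-e^{2\pi iz_1/\ell}|}=O\Big(\frac{\ell}{|z_1|}\Big)\,,\qquad|z_1|\le\ell/2\,.
\end{align}
There are $O(\ell)$ values of $q_2$, so Parseval's identity yields $\int dz_2\,|f|^2=O(z_1^{-2})$. The norms $\|G\|$ and $\|\nabla G\|$ tend to positive constants at large $\ell$. Hence each $\kappa_i$ has mass $O(1/r)$ in the region $|z_1|>r$, and likewise for $z_2$.

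Now let $\theta$ be bounded and piecewise constant, with jumps in each cell only on $O(1)$ horizontal and vertical lines, among which we count the cell edges. At a distance $r$ from these lines, in units of $d$, we have $|\kappa_i*\theta-\theta|=O(\min\{1,1/(rd)\})$. Integrating over $\bu$,
\begin{align}\label{eq:smear}
\|\kappa_i*\theta-\theta\|_{L^2({\rm cell})}=O(d^{-1/2})\,.
\end{align}

\subsection{Diagonal gates from dense walls}

We implement $\xi_j\to e^{-2\pi i\vartheta_j}\xi_j$, for arbitrary $\vartheta_j\in[0,1)$, with a single slab. Each cell is lined with a dense wall, and the wall thickness sets the kinetic energy of the quark inside. For a small parameter $\eta$, define
\begin{align}
k_j^2=\pi^2\big[1+\eta\,(4+\vartheta_j)\big]\,,\qquad h_j=\frac{\pi}{2k_j}\,.
\end{align}
For $\eta\le1/6$ one has $\eta/2\le\frac12-h_j\le3\eta/2$. Let $\theta_j(v)$ equal 1 for $|v|>h_j$ and 0 otherwise, and let $\Theta=\theta_j(v_1)+\theta_j(v_2)$ in cell $j$. We take $\mu^2\propto\Theta$, normalized so that $W=\eta^{-4}\,\kappa_0*\Theta$.

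Let $\gamma=e^{-i\pi/4}\eta^{-2}$, and let $\zeta$ be a fixed smooth function equal to 1 below $1/4$ and to 0 above $1/3$. Define
\begin{align}
f_j(v)=\sqrt2\times\begin{cases}
\cos k_jv+k_j/\gamma\,,&|v|\le h_j\,,\\[2pt]
(k_j/\gamma)\,e^{-\gamma(|v|-h_j)}\,\zeta\big((|v|-h_j)/\eta\big)\,,&|v|>h_j\,.
\end{cases}
\end{align}
This function and its derivative are continuous at $|v|=h_j$. It vanishes near the cell edges, and $f_j-\phi=O(\eta)$ uniformly. It is also an approximate eigenfunction with a real eigenvalue:
\begin{align}\label{eq:quasi}
\big(-\partial_v^2-i\eta^{-4}\theta_j-k_j^2\big)f_j=O(\eta^2)\quad\text{uniformly in }v\,.
\end{align}
For $|v|<h_j$ the left side equals $-\sqrt2k_j^3/\gamma$. In the wall, $\gamma^2=-i\eta^{-4}$ cancels the absorptive term. What remains is $-k_j^2f_j=O(\eta^2)$ and terms with derivatives of $\zeta$, which are exponentially small in $1/\eta$.

Consider the function equal to $\xi_j\,e^{-2ik_j^2s}f_j(v_1)f_j(v_2)$ in cell $j$. By Eq.~\eqref{eq:quasi} it solves Eq.~\eqref{eq:absorb}, with $W$ replaced by $\eta^{-4}\Theta$, up to a residual of norm $O(\eta^2)|\xi_j|$ in that cell. Restoring $W$ adds $O(\eta^{-4}d^{-1/2})|\xi_j|$ by Eq.~\eqref{eq:smear}. We choose $d$ to be the first power of two above $\eta^{-12}$, so that this is of the same order. The cells are disjoint and $\sum_j|\xi_j|^2=1$. The total residual is therefore $O(\eta^2)$, however many cells there are.

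Since the evolution is a contraction, Duhamel's formula bounds the error after a time $s$ by $O(\eta^2s)$. We give the slab the duration $s=1/(\pi\eta)$, for which
\begin{align}
e^{-2ik_j^2s}=e^{-2\pi i/\eta}\,e^{-2\pi i\vartheta_j}\,.
\end{align}
Replacing $f_j$ by $\phi$ at both ends costs $O(\eta)$. Up to a global phase, the slab thus applies the desired gate to the states~\eqref{eq:code} with error $O(\eta)$. Its contribution to $\chi$ is $4\eta^{-4}s=O(\eta^{-5})$.

\subsection{Hadamard gates from free streaming}

Let $R=2^r$ with $1\le r\le w$, and take an empty slab of duration $s=M^2/(4\pi R)$. In each direction it multiplies the mode $e^{2\pi iku/M}$, $k\in\mathbb Z$, by
\begin{align}
e^{-i\pi k^2/R}=\frac{e^{-i\pi/4}}{\sqrt R}\sum_{m=0}^{R-1}e^{i\pi m^2/R}\,e^{-2\pi imk/R}\,,
\end{align}
where we used the quadratic Gauss sum for even $R$. The last factor is a translation by $mM/R$ cells. The slab therefore preserves the form~\eqref{eq:code} exactly. On the leading $r$ bits of $j_1$, and equally on those of $j_2$, it acts with matrix elements proportional to $e^{i\pi(m-m')^2/R}$. A diagonal gate before and after turns this into the Fourier transform $F_r$, with elements $e^{-2\pi imm'/R}/\sqrt R$.

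Write the input index as $m'=2l'+c'$ and the output index as $m=2^{r-1}c+l$, with $c,c'\in\{0,1\}$. Then
\begin{align}
\frac{mm'}{R}\equiv\frac{ll'}{2^{r-1}}+\frac{lc'}{R}+\frac{cc'}{2}\pmod1\,.
\end{align}
This is the standard recursion $F_r=P_r\mathsf H_rD_rF_{r-1}$, with $F_0=1$. Here $D_r$ is diagonal, $\mathsf H_r$ is the Hadamard gate on bit $r$, and $P_r$ moves that bit to the leading place. Since $F_{r-1}^4=1$,
\begin{align}
P_r\mathsf H_r=F_r\,F_{r-1}^3\,D_r^{-1}\,.
\end{align}
Thus $O(1)$ slabs apply a Hadamard gate to bit $r$ of both $j_1$ and $j_2$. The permutation $P_r$ only relabels the qubits, and we keep track of it classically.

To act on just one of the two bits, apply $F_1=\mathsf H_1$ twice more, and insert ${\rm diag}(1,i)$ on the other bit after each of the three Hadamard gates. This works because $\mathsf H^3=\mathsf H$, while $[{\rm diag}(1,i)\,\mathsf H]^3=e^{i\pi/4}$.

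Hadamard and diagonal gates are universal, and any circuit of $N_g$ such gates is executed by $O(N_g)$ slabs with error $O(N_g\eta)$. We take $\eta=\eta_0/N_g$ with a small constant $\eta_0$. These slabs then have total opacity $\chi_1=O(N_g^6)$, and $d=O(N_g^{12})$.

The parameters may be rounded to $b=O(w+\log N_g)$ bits. Moving a wall by $\delta$ adds $O(\eta^{-4}\sqrt\delta)$ to the residual, and a relative change $\delta$ of the density adds $O(\eta^{-4}\delta)$. Changing a duration $s$ by $\delta$ shifts the phases in a dense slab by $O(\delta)$. In an empty slab it changes the state by $O(\sqrt\delta)$, because $\|\nabla_\bu\Psi\|^2=2\pi^2$. The profile is efficiently computable whenever the phases $\vartheta_j$ are.

\subsection{Reading the answer from $\hat q$}

Take a circuit that starts from the uniform superposition and decides a problem with error at most $10^{-4}$. After the slabs that execute it we add a last one, with $\mu=\bar\mu$ on the cells whose index is an accepting outcome and $\mu=0$ elsewhere. We give it the opacity $10^3\chi_1$, so that all earlier slabs have weight below $10^{-3}$ in Eq.~\eqref{eq:ratio}.

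Let $E$ be the function $E_t$ of this slab. It commutes with all $J_{\y a}$, so only $K$ changes its expectation value. The Cauchy-Schwarz inequality and the cutoff give $|\nabla E|\le\int|\nabla\kappa_1|\le2\sqrt2\Lambda$. Eq.~\eqref{eq:local} gives $\langle\p^2\rangle\le\hat q_0L\le2\Lambda^2\chi$. Hence
\begin{align}
\Big|\frac{d\langle E\rangle}{dt}\Big|\le\sup|\nabla E|\,\langle\p^2\rangle^{1/2}\le4\Lambda^2\sqrt\chi\,.
\end{align}
We make the slab thinner than $10^{-3}/(4\Lambda^2\sqrt\chi)$, adjusting $\bar\mu$ to keep its opacity fixed. Then $\hat q/\hat q_0$ is within $2\times10^{-3}$ of the value of $\langle E\rangle$ at its entrance.

As a function of the initial state $\psi_0$, that value is $\braket{\psi_0|\mathcal A|\psi_0}$ for an operator $0\le\mathcal A\le1$. Let $\Psi_+$ represent the uniform superposition. By Eqs.~\eqref{eq:nojump} and~\eqref{eq:smear}, $\braket{\Psi_+|\mathcal A|\Psi_+}$ equals the acceptance probability up to $O(\eta_0)$. For small $\eta_0$ it is below $10^{-3}$ if the answer is no, and above $1-10^{-3}$ if it is yes.

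The actual initial state has $\p=0$. Its overlap with $\Psi_+$ is $(\int dv\,\phi)^2=8/\pi^2$, so its component orthogonal to $\Psi_+$ has norm $\sqrt{1-64/\pi^4}<0.586$. If the answer is no,
\begin{align}
\braket{\psi_0|\mathcal A|\psi_0}=\|\mathcal A^{1/2}\psi_0\|^2\le\big(10^{-3/2}+0.586\big)^2<0.382\,,
\end{align}
and $\hat q<\frac25\hat q_0$. If it is yes, the same bound for $1-\mathcal A$ gives $\hat q>\frac35\hat q_0$. The description of the medium is obtained from the circuit in polynomial time, and $\chi$ is polynomial. This proves Result 3(i).

\subsection{Classical access to the profile}

We use the following theorem of Bansal and Sinha~\cite{forrelation}. Fix $k\ge2$. Let $Z_1,\dots,Z_k$ be diagonal sign matrices of dimension $\mathcal N$, a power of two. Let $\mathcal H$ be the Hadamard transform, $\ket+$ the uniform state, and
\begin{align}
\Phi=\braket{+|Z_1\mathcal HZ_2\cdots\mathcal HZ_k|+}\,.
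\end{align}
A randomized algorithm that distinguishes $\Phi\ge2^{-5k}$ from $|\Phi|\le2^{-5k-1}$ with error at most $1/3$ must read $\Omega\big((\mathcal N/\log\mathcal N)^{1-1/k}\big)$ of the signs.

At fixed $k$, amplitude estimation~\cite{amplitude} decides this problem with error $10^{-4}$ on $\log_2\mathcal N+O(1)$ qubits. Only its reflections need to be controlled, so it consists of $N_g=O(\log\mathcal N)$ Hadamard and diagonal gates. The corresponding medium has
\begin{align}
\ell^2=M^2d^2=O(\mathcal N\log^{24}\mathcal N)\,,\qquad\chi=O(\log^6\mathcal N)\,,\qquad S,b=O(\log\mathcal N)\,.
\end{align}
The durations and the bounds $\bar\mu$ do not depend on the signs, and each value of $\mu$ depends on at most one of them.

An algorithm that evaluates the profile only at classical points chooses each point at random given the earlier answers, whether or not it uses a quantum processor in between. The theorem therefore applies to it. Taking $k>2/\delta$ proves Result 3(ii).

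\section{Conclusion}

We have shown that the medium average can be carried out inside the quantum computer. The resulting circuit evolves a radiating jet in an inhomogeneous medium with a controlled error, and the factor $N^2N_\eta$ of earlier approaches is replaced by logarithms. We have also shown that $\hat q$ for one quark is already as hard as any quantum computation, and that in the worst case no scheme based on classically generated fields can match this cost.

These statements have limits. The circuit is meant for error corrected machines, and we have not optimized its constants. It assumes a Gaussian medium with a constant screening mass. The Fock truncation and the vertex cutoff are part of the model, and with radiation the cost remains polynomial in both. The hard media are engineered, with a length and a width exponential in the number of encoded qubits, so they do not establish an advantage for a smooth plasma of nuclear size. Whether many radiating partons provide one in that setting remains open.

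\end{document}
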